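\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hR}{\widehat{\mathbb R}^N}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
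\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Muskat problem beyond the Rayleigh--Taylor condition]{The $N$-dimensional Muskat problem beyond\\ the Rayleigh--Taylor condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the gravity driven Muskat problem for two fluids of arbitrary viscosities, initially separated by the graph of a function $f_0\in H^s(\R^N)$, where $N\geq2$ and $s>1+N/2$. We show that the Rayleigh--Taylor condition is needed only at the points where $f_0$ is not real-analytic. If it holds at these points, then the problem is locally well-posed, whichever fluid lies on top, and the interface becomes real-analytic in time and space. If it is strictly violated at one such point, then there is no solution. An example shows that the strict inequality in our hypothesis cannot be relaxed. We also prove the conjecture of Matioc and Prokert that the Rayleigh--Taylor set is the full domain of parabolicity.
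\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

The Muskat problem \cite{Mu34} describes how gravity moves the interface between two incompressible fluids in a porous medium. We take the medium to be homogeneous and to fill $\R^{N+1}$, $N\geq2$, and the interface to be a graph $\G(t)=\{y=f(t,x)\}$. The fluids have viscosities $\mu^\pm>0$ and densities $\rho^\pm>0$, and they occupy the sets $\Omega^\pm(t)=\{y\gtrless f(t,x)\}$. With $n:=(-\nabla f,1)$, their velocities and pressures obey
\begin{equation}\label{Muskat}
\left.
\begin{array}{ll}
\mu^\pm v^\pm+\mathsf k\nabla(p^\pm+\mathsf g\rho^\pm y)=0,\quad \dv v^\pm=0&\text{in $\Omega^\pm(t)$,}\\[1ex]
p^+=p^-,\quad \p_tf=v^+\cdot n=v^-\cdot n&\text{on $\G(t)$,}\\[1ex]
(v^\pm,\,p^\pm+\mathsf g\rho^\pm y)\to0&\text{as $|(x,y)|\to\infty$,}
\end{array}\right\}
\end{equation}
where $\mathsf k>0$ is the permeability and $\mathsf g>0$ the gravitational acceleration. The motion of the interface depends only on the two numbers
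\[
\Lambda:=\frac{2\mathsf{kg}(\rho^--\rho^+)}{\mu^++\mu^-}\qquad\text{and}\qquad a_\mu:=\frac{\mu^+-\mu^-}{\mu^++\mu^-}\in(-1,1).
\]
Throughout the paper we write $H^r:=H^r(\R^N)$ and assume
\[
\Lambda\neq0\qquad\text{and}\qquad s>s_c:=1+N/2 .
\]
By \cite[Proposition 2.1]{MP26}, each interface $f\in H^s$ determines unique fields $v^\pm\in{\rm C}(\overline{\Omega^\pm})\cap{\rm C}^1(\Omega^\pm)$ and $p^\pm\in{\rm C}^1(\overline{\Omega^\pm})\cap{\rm C}^2(\Omega^\pm)$ which satisfy the equations of \eqref{Muskat} that do not involve $\p_tf$. With $\Phi(f):=v^\pm\cdot n|_\G$, the initial value problem for \eqref{Muskat} therefore reads
\begin{equation}\label{EP}
f'(t)=\Phi(f(t)),\qquad f(0)=f_0.
\end{equation}
A \emph{solution} on an interval $I$ is a function $f\in{\rm C}(I,H^s)\cap{\rm C}^1(I,H^{s-1})$ with $f'=\Phi(f)$. The Rayleigh--Taylor condition asks for the positivity of
\[
\cR(f):=\Lambda-2a_\mu\Phi(f),
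\]
which is a positive multiple of $n\cdot\nabla(p^+-p^-)|_\G$. We set $\hR:=\R^N\cup\{\infty\}$ and $\cR(f)(\infty):=\Lambda$, so that $\cR(f)$ is a continuous function on a compact space, and we define
\[
\cO:=\{f\in H^s:\cR(f)>0\text{ on }\hR\}.
\]

\subsection*{Known results}
For different viscosities, local well-posedness under the Rayleigh--Taylor condition was obtained for $N=1$ in \cite{A04,CCG11,M18}, with analytic smoothing in \cite{M18}. Nguyen and Pausader \cite{NP20} reached all $N$ and all $s>s_c$. Our starting point is the theorem of Matioc and Prokert \cite[Theorem 1.1]{MP26}: if $\Lambda>0$ and $f_0\in\cO$, then \eqref{EP} has a unique maximal solution with values in $\cO$, these solutions form a semiflow on $\cO$, and they are smooth for $t>0$. The same paper conjectures that $\p\Phi(f)$ generates an analytic semigroup only if $f\in\cO$. Small data in critical spaces are treated in \cite{GGPS19,N22}. For $N=1$, Abels, Matioc, and Walker \cite{AMW26} recently allowed large data in the critical Besov spaces $B^{1+1/p}_{p,1}(\R)$. All these existence results concern interfaces that satisfy the Rayleigh--Taylor condition everywhere.

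Much less is known when $\cR$ is negative somewhere. In the fully unstable regime the problem is ill-posed in Sobolev spaces \cite{SCH04,GGPS19}. Interfaces on which stable and unstable parts coexist have been studied for $N=1$ and equal viscosities, where they are overturned curves. In that setting, analytic curves give rise to solutions \cite{CCFGL12}, and particular solutions which lose their smoothness at one point are constructed in \cite{CCFG13}. Shi \cite{Sh22,Sh23} proved that sufficiently smooth solutions are analytic away from the turnover points, and he studied how analyticity degenerates near these points. We know of no existence theorem, in any dimension, for data which have only Sobolev regularity on the stable part of the interface and which also have an unstable part.

\subsection*{Main results and structure of the paper}
For an open set $U\subset\hR$ and $B\geq1$ let
\[
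|h|_{U,B}:=\sup_{k\in\N^N}\frac{\|\p^kh\|_{L_2(U)}}{B^{|k|}\,k!},\qquad
H^s_{U,B}:=\big\{h\in H^s:\|h\|_{H^s_{U,B}}:=\|h\|_{H^s}+|h|_{U,B}<\infty\big\}.
\]
The \emph{analytic singular support} $\Sigma(f)\subset\hR$ is the complement of the union of all open sets $U$ such that $|f|_{U,B}<\infty$ for some $B$. Thus a point of $\R^N$ lies outside $\Sigma(f)$ exactly if $f$ is real-analytic near it.

We call a solution $f$ on $I$ \emph{admissible} if, whenever $t_0\in I$, $x_0\in\hR$, and $\cR(f(t_0))(x_0)\leq0$, there are a neighborhood $U$ of $x_0$ and $B\geq1$ such that $|f(t)|_{U,B}$ is bounded for $t\in I$ near $t_0$. Solutions with values in $\cO$ are trivially admissible. For a solution on $[0,T)$ the requirement holds automatically where $\cR<0$, by Proposition~\ref{P:loc}. It is therefore a restriction only at the zeros of $\cR$.

\begin{thm}\label{MT}
Let $f_0\in H^s$.
\begin{itemize}
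\item[(i)] {\bf (Well-posedness)} Assume that
\begin{equation}\label{hyp}
\cR(f_0)>0\quad\text{on }\Sigma(f_0).
\end{equation}
Then \eqref{EP} has a unique maximal admissible solution $f(\cdot;f_0)$, defined on $[0,T^+)$ with $T^+\in(0,\infty]$. For each open set $U\supset\{\cR(f_0)\leq0\}$ and each $B\geq1$ there is $T>0$ such that $[h\mapsto f(\cdot;f_0+h)]$ is a real-analytic map from a neighborhood of $0$ in $H^s_{U,B}$ to ${\rm C}([0,T],H^s)$.
\item[(ii)] {\bf (Analytic smoothing)} This solution is real-analytic on $(0,T^+)\times\R^N$, and the set $\Sigma(f(t;f_0))$ is empty for $0<t<T^+$.
\item[(iii)] {\bf (Necessity)} If \eqref{EP} has a solution on some interval $[0,T]$ with $T>0$, admissible or not, then $\cR(f_0)\geq0$ on $\Sigma(f_0)$.
\end{itemize}
\end{thm}

For $f_0\in\cO$, condition \eqref{hyp} holds and we may take $U=\emptyset$. This gives back the theorem of \cite{MP26}, with analyticity in place of smoothness. In general, neither $\Lambda>0$ nor any sign condition outside $\Sigma(f_0)$ is required. If $\cR(f_0)$ has no zero on $\Sigma(f_0)$, then \eqref{hyp} is necessary and sufficient for the existence of a solution. In the open set of data for which $\cR(f_0)$ is negative somewhere, the solvable data are dense, because band-limited functions satisfy \eqref{hyp}. They are also meager, because by (iii) they lie in a countable union of proper subspaces $H^s_{U,B}$.

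Our second result confirms the conjecture from \cite{MP26}.

\begin{thm}\label{T:par}
Let $f\in H^s$. The operator $\p\Phi(f)$, with domain $H^s$, generates a strongly continuous analytic semigroup on $H^{s-1}$ if and only if $f\in\cO$.
\end{thm}

Theorem~\ref{MT} thus goes beyond the parabolic regime. The last theorem shows that it covers new rough data for every nonzero viscosity contrast, even if the denser fluid lies on top, and that ``$>$'' cannot be replaced by ``$\geq$'' in \eqref{hyp}.

\begin{thm}\label{T:sharp}
Let $a_\mu\neq0$.
\begin{itemize}
\item[(i)] There is $f_0\in H^s\setminus\bigcup_{r>s}H^r$ which satisfies \eqref{hyp} and for which $\cR(f_0)$ takes both signs.
\item[(ii)] There are $f_0\in H^\infty$ and $x_*\in\R^N$ with $\Sigma(f_0)=\{x_*\}$ and $\cR(f_0)(x_*)=0$ such that \eqref{EP} has no solution on any interval $[0,T]$, $T>0$.
\end{itemize}
\end{thm}

Two questions about the zeros of $\cR$ remain open. We do not decide whether some solution starts from a datum which is singular at a zero of $\cR(f_0)$. Nor do we prove uniqueness among solutions that are not admissible.

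In Section~\ref{Sec:2} we show that $\Phi$ depends analytically on the interface and on local deformations of the $x$-variable. Section~\ref{Sec:3} contains the proof of Theorem~\ref{T:par}. There we also see that parabolicity is restored by a damping term placed on $\{\cR\leq0\}$. The damping is used twice. In Section~\ref{Sec:4} it is placed away from the deformation, where it has no effect, and this yields local analyticity. In Section~\ref{Sec:5} it is placed where the datum is analytic, and it is paid for by shrinking the radius of analyticity there. Theorem~\ref{T:sharp} is proved in Section~\ref{Sec:6}, and an elliptic lemma in Appendix~\ref{Sec:A}.

Several ideas come from elsewhere. Analytic dependence on an artificial translation parameter was used by Angenent \cite{An90}, and in localized form by Escher, Pr\"uss, and Simonett \cite{EPS03}. Trading a derivative for a shrinking domain of analyticity is the mechanism of the abstract Cauchy--Kovalevskaya theorem \cite{Ni77}; domains of variable width appear in \cite{CCFG13,Sh22}. Data which are analytic only near the source of instability were considered for the inviscid limit in \cite{KVW20}. The passage from smooth to rough interfaces in Section~\ref{Sec:3} follows the idea of \cite[Proposition 2.2]{AMW26}.

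\subsection*{Notation and preliminaries}
We set $H^\infty:=\bigcap_rH^r$ and $\cD:=\R+{\rm C}_0^\infty(\R^N)$. Elements of $\cD$ are regarded as functions on $\hR$, and their supports are taken in $\hR$. The operator $h\mapsto|D|(\theta h)$ is written $|D|\theta$. We fix
\[
s'\in(\max\{s_c,s-1/2\},s)\qquad\text{and}\qquad\beta:=s-s',
\]
so that $\|h\|_{H^{s'}}\leq\|h\|_{H^s}^{1-\beta}\|h\|_{H^{s-1}}^\beta$. Spaces are complexified when needed.

Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, $\kappa\geq1$, and $\gamma>0$. We write $A\in\cH(E_1,E_0;\kappa,\gamma)$ if $\gamma-A:E_1\to E_0$ is an isomorphism and
\begin{equation}\label{resolvent}
\kappa^{-1}\|(z-A)w\|_{E_0}\leq|z|\,\|w\|_{E_0}+\|w\|_{E_1}\leq\kappa\|(z-A)w\|_{E_0},\qquad\re z\geq\gamma,\quad w\in E_1.
\end{equation}
The union $\cH(E_1,E_0)$ of these classes is open in $\cL(E_1,E_0)$, and it is the set of generators of strongly continuous analytic semigroups on $E_0$ with domain $E_1$; see \cite[Theorems I.1.2.2 and I.1.3.1]{Am95}.

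For $0<T\leq1$ and a Banach space $E$, let $\cC_T(E)$ be the space of all $w\in{\rm C}([0,T],E)$ with
\[
\|w\|_{\cC_T(E)}:=\sup_t\|w(t)\|_E+\sup_{0<t_1<t_2\leq T}t_1^\beta\,\frac{\|w(t_2)-w(t_1)\|_E}{(t_2-t_1)^\beta}<\infty.
\]
We use the following maximal regularity result \cite[Section 4.3]{L95}. If $A\in\cH(E_1,E_0;\kappa,\gamma)$ and $F\in\cC_T(E_0)$, then the problem $w'=Aw+F$, $w(0)=0$, has a unique solution $w=:\cS_AF$ in ${\rm C}([0,T],E_1)\cap{\rm C}^1([0,T],E_0)$, and
\begin{equation}\label{MR}
\|w\|_{\cC_T(E_1)}+\|w'\|_{\cC_T(E_0)}\leq C_0\|F\|_{\cC_T(E_0)},\qquad C_0=C_0(\kappa,\gamma,\beta).
\end{equation}

Finally, $\cW(E)$ is the space of power series $w(\eta)=\sum_{k\in\N^N}w_k\eta^k$ in $\eta\in\R^N$ with coefficients in $E$ and finite norm $\sum_k\|w_k\|_E$. A bounded multilinear map extends, without increase of norm, to the spaces $\cC_T(E)$, $\cW(E)$, and $\cC_T(\cW(E))$. Applying this to each term of a Taylor series gives the following \emph{substitution principle}. If a map is analytic near $e\in E$, then it acts analytically, by pointwise substitution, on a ball around the constant $e$ in each of these spaces. The radius of the ball and the bounds for the map and its derivatives are independent of $T$.

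\section{Analytic dependence for the fixed-time problem}\label{Sec:2}

Let $\sigma$ be the function which equals $\sigma^\pm:=1/(1\pm a_\mu)$ in $\Omega^\pm$. If we write $p^\pm+\mathsf g\rho^\pm y=\mathsf g(\rho^--\rho^+)u^\pm$, then $v=-\Lambda\sigma\nabla u$, and the fixed-time problem becomes
\begin{equation}\label{BVP}
\dv(\sigma\nabla u)=0\ \text{ in }\R^{N+1},\qquad u^--u^+=f\ \text{ on }\G,\qquad(u,\nabla u)\to0\ \text{ at infinity.}
\end{equation}
Here $\nabla u$ is taken separately in $\Omega^+$ and $\Omega^-$. Moreover,
\begin{equation}\label{Phi}
(1\pm a_\mu)\Phi(f)=-\Lambda\,n\cdot\nabla u^\pm|_\G.
\end{equation}

Given $\chi\in\cD$ with $0\leq\chi\leq1$ and a small vector $\zeta\in\R^N$, we define the diffeomorphism $\psi_\zeta$ and the pull-back $\cF$ of $\Phi$ by
\[
\psi_\zeta(x):=x+\chi(x)\zeta,\qquad\cF(\zeta,g):=\Phi(g\circ\psi_\zeta^{-1})\circ\psi_\zeta.
\]
For every $h\in L_2(\R^N)$ we have, in the sense of distributions,
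\begin{equation}\label{Taylor}
\frac1{k!}\,\p_\zeta^k(h\circ\psi_\zeta)\big|_{\zeta=0}=h_{(k)}:=\frac{\chi^{|k|}\p^kh}{k!},\qquad k\in\N^N.
\end{equation}

\begin{prop}\label{P:an}
For each $f\in H^s$, the map $\cF$ is real-analytic from a neighborhood of $(0,f)$ in $\R^N\times H^s$ to $H^{s-1}$. In particular, $\Phi:H^s\to H^{s-1}$ is real-analytic.
\end{prop}

To prepare the proof, let $X$ be the space of all $w\in L_2(\R_y,H^{s-1/2})$ whose restrictions to the two half-lines extend to continuous maps $\{\pm y\geq0\}\to H^{s-1}$ that vanish at infinity. Its norm is the sum of the norms of $L_2(\R,H^{s-1/2})$ and $L_\infty(\R,H^{s-1})$. Let $\cM$ be the sum of $X$ and the functions which are constant on each half-space $\{\pm y>0\}$. By the tame product and composition estimates in Sobolev spaces, $\cM$ is a Banach algebra, $X$ is an ideal in $\cM$, and each element of $\cM$ with positive infimum is invertible. Let $P$ be the orthogonal projection of $L_2(\R^{N+1})^{N+1}$ onto the gradient fields, and let $Y$ be the space of gradient fields in $X^{N+1}$. The following lemma is proved in Appendix~\ref{Sec:A}.

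\begin{lemma}\label{L:ell}
We have $P\in\cL(X^{N+1},Y)$. If $\sA\in\cM^{(N+1)\times(N+1)}$ is symmetric and uniformly positive definite, then $T_\sA:=[w\mapsto P(\sA w)]$ is an isomorphism of $Y$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:an}]
Let $\cE g:=e^{-\delta|y|\langle D\rangle}g$, with $\delta>0$ so small that $|\p_y\cE f|\leq1/2$. Both $\cE$ and $\nabla\cE$ are bounded from $H^s$ to $X$. Write $\chi=c+\chi_0$ with $\chi_0\in{\rm C}_0^\infty(\R^N)$ and set
\[
Z(x,y):=\big(x+(c+\cE\chi_0)\zeta,\ y+\cE g\big).
\]
For $(\zeta,g)=(0,f)$, and hence for $(\zeta,g)$ close to this point, $Z$ is a bi-Lipschitz map of $\R^{N+1}$. It sends $\{\pm y>0\}$ onto the domains $\Omega^\pm$ bounded by the graph of $g\circ\psi_\zeta^{-1}$. The entries of $DZ$ lie in $\cM$ and are affine in $(\zeta,g)$. Hence
\[
\sA:=(\sigma\circ Z)\det(DZ)\,(DZ)^{-1}(DZ)^{-\top}\qquad\text{and}\qquad F:=\mathbf 1_{\{y<0\}}\sA\nabla\cE g
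\]
depend analytically on $(\zeta,g)$, with entries in $\cM$ and $X$, respectively. By Lemma~\ref{L:ell}, so do
\begin{equation}\label{defW}
\nabla W:=-T_\sA^{-1}PF\in Y\qquad\text{and}\qquad J:=\sA\nabla W+F\in X^{N+1},
\end{equation}
and $\dv J=0$. By Sobolev's inequality we may normalize $W$ so that $W\in L_{2(N+1)/(N-1)}(\R^{N+1})$. As $W$ is Lipschitz continuous, it then vanishes at infinity.

Set $u:=(W+\mathbf 1_{\{y<0\}}\cE g)\circ Z^{-1}$. Then $J=\det(DZ)(DZ)^{-1}(\sigma\nabla u)\circ Z$, and a change of variables gives $\dv(\sigma\nabla u)=0$. By the definition of $X$, the field $\nabla u^\pm$ is continuous on $\overline{\Omega^\pm}$ and vanishes at infinity. So $u$ is the classical solution of \eqref{BVP} for the interface $g\circ\psi_\zeta^{-1}$. At $y=0$, the last row of $\det(DZ)(DZ)^{-1}$ equals $(1+\zeta\cdot\nabla\chi)\,n\circ\psi_\zeta$. Therefore
\[
\cF(\zeta,g)=-\frac{\Lambda\,J_{N+1}(\cdot,0)}{1+\zeta\cdot\nabla\chi},
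\]
which is analytic in $(\zeta,g)$ with values in $H^{s-1}$.
\end{proof}

\section{The domain of parabolicity}\label{Sec:3}

\subsection*{The symbol of $\p\Phi(f)$ for smooth interfaces}
We set
\[
\omega:=1+|\nabla f|^2,\qquad\lambda_f(x,\xi):=\sqrt{\omega|\xi|^2-(\nabla f\cdot\xi)^2},\qquad\text{so that}\quad|\xi|\leq\lambda_f\leq\omega|\xi|.
\]
If $m(x,\xi)$ is a smooth symbol which is homogeneous of degree one in $\xi$, then $\Op(m)$ is the pseudodifferential operator whose symbol is $m$, cut off near $\xi=0$.

For $f\in{\rm C}_0^\infty(\R^N)$, let $\sG^\pm\varphi:=\mp n\cdot\nabla w^\pm|_\G$, where $w^\pm$ is the finite energy harmonic extension of $\varphi$ to $\Omega^\pm$. These Dirichlet--Neumann operators have principal symbol $\lambda_f$. Precisely, the paralinearization in \cite[Section 3]{NP20}, applied to a smooth graph, gives for $r>s_c$
\begin{equation}\label{DN}
\|\sG^\pm\varphi-\Op(\lambda_f)\varphi\|_{H^{r-1/2}}\leq C(f,r)\big(\|\varphi\|_{\dot H^{1/2}}+\|\nabla\varphi\|_{H^{r-1}}\big).
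\end{equation}

\begin{lemma}\label{L:symb}
For each $f\in{\rm C}_0^\infty(\R^N)$ there is a real vector field $b\in(H^\infty)^N$ such that
\[
\p\Phi(f)+\Op(m_f)\in\cL(H^{s'},H^{s-1}),\qquad\text{where}\quad m_f:=\frac{\cR(f)\lambda_f}{2\omega}+ib\cdot\xi.
\]
Moreover, $\p\Phi(0)=-(\Lambda/2)|D|$.
\end{lemma}

\begin{proof}
As $\Phi$ and $\cR$ are proportional to $\Lambda$, we may assume $\Lambda=1$. Let $h\in{\rm C}_0^\infty(\R^N)$, and let $u_\e$ solve \eqref{BVP} for the interface $f+\e h$, with $u:=u_0$. The construction \eqref{defW}, with $\zeta=0$, applies for every $s$ with the same $\delta$, and $y$-derivatives can be recovered from the equation. Hence $u_\e^\pm$ is smooth in $(\e,x,y)$ up to the interface, with bounded derivatives. Let a dot denote $\p_\e|_{\e=0}$. Then $\dot u^\pm$ is harmonic, and
\[
\dot u\circ Z=\dot W+\mathbf 1_{\{y<0\}}\cE h-(\p_yu\circ Z)\,\cE h.
\]
Thus $\dot u^\pm$ has finite energy. Since \eqref{defW} is analytic also with $s'$ in place of $s$, the trace $\varphi^+:=\dot u^+|_\G=\dot W(\cdot,0)-h\,\p_yu^+|_\G$ satisfies
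\begin{equation}\label{phiplus}
\|\varphi^+\|_{\dot H^{1/2}}+\|\nabla\varphi^+\|_{H^{s'-1}}\leq C\|h\|_{H^{s'}}.
\end{equation}

The expression $u^+-u^-+y$ vanishes on $\G$, so its gradient on $\G$ is parallel to $n$. By \eqref{Phi}, the inner product of this gradient with $n$ is $\cR(f)$. Hence $1+\p_yu^+-\p_yu^-=\cR(f)/\omega$ on $\G$. Differentiating the jump condition in \eqref{BVP}, we find for $\varphi^-:=\dot u^-|_\G$ that
\[
\varphi^--\varphi^+=\cR(f)h/\omega.
\]
Next we differentiate \eqref{Phi}, as in the shape derivative formula of \cite{La05}. With $V^\pm:=\nabla_xu^\pm|_\G$, the derivative of $n\cdot\nabla u^\pm|_\G$ is
\[
n\cdot\nabla\dot u^\pm+h\big(\p_y^2u^\pm-\nabla f\cdot\nabla_x\p_yu^\pm\big)-\nabla h\cdot V^\pm=\mp\sG^\pm\varphi^\pm-\dv(hV^\pm),
\]
because $u^\pm$ is harmonic. So $(1\pm a_\mu)\p\Phi(f)[h]=\pm\sG^\pm\varphi^\pm+\dv(hV^\pm)$. Adding these two identities gives
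\[
2\p\Phi(f)[h]=-\sG^-\big(\cR(f)h/\omega\big)+(\sG^+-\sG^-)\varphi^++\dv\big(h(V^++V^-)\big).
\]
The first claim, with $b:=-(V^++V^-)/2$, follows from \eqref{phiplus} and from \eqref{DN} with $r=s'$. For $f=0$ we have $u=0$ and $\sG^\pm=|D|$, which gives the second claim.
\end{proof}

\subsection*{Generation of analytic semigroups}

\begin{prop}\label{P:gen}
Let $f\in H^s$, and let $0\leq\theta\in\cD$ satisfy $\theta>|\cR(f)|$ on $\{\cR(f)\leq0\}$. Then
\[
A:=\p\Phi(f)-|D|\theta\in\cH(H^s,H^{s-1}).
\]
\end{prop}

\begin{proof}
The continuous function $\cR(f)\lambda_f/(2\omega)+\theta$ is positive on the compact set $\hR\times\{|\xi|=1\}$. Let $5c>0$ be its minimum. By Proposition~\ref{P:an} we can choose $\wt f\in{\rm C}_0^\infty(\R^N)$ so close to $f$ in $H^s$ that
\[
\re m_{\wt f}+\theta|\xi|\geq4c|\xi|\qquad\text{and}\qquad\|\p\Phi(\wt f)-\p\Phi(f)\|_{\cL(H^s,H^{s-1})}\leq c.
\]
Let $\langle\cdot,\cdot\rangle$ be the inner product of $H^{s-1/2}$, extended to the duality between $H^{s-1}$ and $H^s$. G\aa rding's inequality for the smooth symbol $m_{\wt f}+\theta|\xi|$ gives
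\[
\re\big\langle\Op(m_{\wt f}+\theta|\xi|)h,h\big\rangle\geq3c\|h\|_{H^s}^2-C\|h\|^2_{H^{s-1/2}}.
\]
By Lemma~\ref{L:symb}, the operator $A+\Op(m_{\wt f}+\theta|\xi|)$ is the sum of an element of $\cL(H^{s'},H^{s-1})$ and an operator of norm at most $c$ in $\cL(H^s,H^{s-1})$. Interpolation yields $\gamma>0$ such that
\[
\re\langle(z-A)h,h\rangle\geq c\|h\|_{H^s}^2,\qquad\re z\geq\gamma,\quad h\in H^s.
\]
By the Lax--Milgram theorem, $z-A:H^s\to H^{s-1}$ is an isomorphism whose inverse has norm at most $1/c$. Writing $zh=(z-A)h+Ah$, we obtain \eqref{resolvent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:par}]
If $f\in\cO$, we apply Proposition~\ref{P:gen} with $\theta=0$. Conversely, let $\p\Phi(f)\in\cH(H^s,H^{s-1};\kappa,\gamma)$. For all $\wt f\in{\rm C}_0^\infty(\R^N)$ close to $f$ in $H^s$ we then have
\[
\|h\|_{H^s}\leq2\kappa\|(z-\p\Phi(\wt f))h\|_{H^{s-1}},\qquad\re z\geq\gamma,\quad h\in H^s.
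\]
We insert $h=e^{il\xi\cdot x}\phi$ and $z=lz_0$, where $|\xi|=1$, $\phi\in{\rm C}_0^\infty(\R^N)$, and $\re z_0>0$. Dividing by $l^s$ and letting $l\to\infty$, we get from Lemma~\ref{L:symb} that
\[
\|\phi\|_2\leq2\kappa\|(z_0+m_{\wt f}(\cdot,\xi))\phi\|_2.
\]
Hence $|z_0+m_{\wt f}(x,\xi)|\geq1/(2\kappa)$ for all $x$ and all $z_0$ with $\re z_0>0$. This forces $\re m_{\wt f}(x,\xi)\geq1/(2\kappa)$, and so $\cR(\wt f)\geq1/\kappa$. Letting $\wt f\to f$, we conclude that $f\in\cO$.
\end{proof}

\section{Local analyticity away from the zeros of $\cR$}\label{Sec:4}

The next result makes no assumption on the sign of $\cR$ away from the point under consideration.

\begin{prop}\label{P:loc}
Let $f_*\in H^s$, $L\geq1$, and $x_*\in\hR$ with $\cR(f_*)(x_*)\neq0$. There exist a neighborhood $U$ of $x_*$ and $\e,T_*,C>0$ with the following property. If $f$ is a solution on $[0,T]$, where $T\leq T_*$, and
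\[
\min_{t}\|f(t)-f_*\|_{H^s}\leq\e,\qquad\max_t\big(\|f(t)\|_{H^s}+\|f'(t)\|_{H^{s-1}}\big)\leq L,
\]
then
\[
d(t)^{|k|}\,\|\p^kf(t)\|_{L_2(U)}\leq C^{|k|+1}k!,\qquad k\in\N^N,\quad t\in[0,T].
\]
Here $d(t):=t$ if $\cR(f_*)(x_*)>0$, and $d(t):=T-t$ if $\cR(f_*)(x_*)<0$.
\end{prop}

\begin{proof}
Reversing time replaces $\Lambda$ by $-\Lambda$ and $\cR$ by $-\cR$. We may thus assume $\cR(f_*)(x_*)>0$. Choose $\theta$ as in Proposition~\ref{P:gen} for $f_*$, vanishing near $x_*$. Choose $\chi\in\cD$ with $0\leq\chi\leq1$, $\chi\theta=0$, and $\chi=1$ on a neighborhood $U$ of $x_*$. By Proposition~\ref{P:gen}, with $s'$ in place of $s$, the operator $A:=\p\Phi(f_*)-|D|\theta$ belongs to $\cH(H^{s'},H^{s'-1})$.

For small $\zeta\in\R^N$ let $w_\zeta(t):=f(t)\circ\psi_{t\zeta}-f(t)$. As $\chi\theta=0$, we have $\theta w_\zeta=0$. The chain rule therefore gives $w_\zeta'-Aw_\zeta=\cQ(\zeta,w_\zeta)$ and $w_\zeta(0)=0$, where
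\[
\cQ(\zeta,w):=\cF(t\zeta,f+w)-\cF(0,f)-\p\Phi(f_*)[w]+\frac{\chi\,\zeta\cdot\nabla(f+w)}{1+t\zeta\cdot\nabla\chi}.
\]
We now admit complex $\zeta$ and $w$. Let $0<r_1\leq r$ be small and assume
\[
|\zeta|_\infty\leq r_1,\qquad\|w\|_{\cC_T(H^{s'})}\leq r,\qquad\|f-f_*\|_{\cC_T(H^{s'})}\leq r.
\]
By Proposition~\ref{P:an} and the substitution principle, $\cQ$ is holomorphic in $(\zeta,w)$ with values in $\cC_T(H^{s'-1})$, and
\[
\|\p_w\cQ(\zeta,w)\|\leq Cr,\qquad\|\cQ(\zeta,0)\|\leq Cr_1,
\]
with $C$ independent of $T$ and $f$. We fix first $r$ and then $r_1$ so small that, by \eqref{MR}, the map $w\mapsto\cS_A\cQ(\zeta,w)$ is a contraction of the closed ball of radius $r$ in $\cC_T(H^{s'})$. Its fixed point $w^\zeta$ is holomorphic for $|\zeta|_\infty<r_1$. The assumption on $f-f_*$ holds if $\e$ and $T_*$ are small, because interpolation gives $\|f-f_*\|_{\cC_T(H^{s'})}\leq\e+CLT^\beta$.

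As $\zeta\to0$ in $\R^N$, we have $w_\zeta\to0$ in ${\rm C}([0,T],H^s)\cap{\rm C}^1([0,T],H^{s-1})$, and hence in $\cC_T(H^{s'})$. Thus $w_\zeta=w^\zeta$ for small real $\zeta$. By \eqref{Taylor} and Cauchy's estimates for $w^\zeta$,
\[
t^{|k|}\|\chi^{|k|}\p^kf(t)\|_{H^{s'}}\leq r\,r_1^{-|k|}\,k!,\qquad k\neq0.
\]
This proves the claim.
\end{proof}

\section{The evolution problem for partially analytic data}\label{Sec:5}

We start with a bound for the Taylor coefficients $h_{(k)}$ defined in \eqref{Taylor}.

\begin{lemma}\label{L:Taylor}
Let $U\supset\supp\chi$ be open and $B\geq1$. There is $B_1\geq1$ such that for all $h\in H^s_{U,B}$
\[
\|h_{(k)}\|_{H^s}\leq B_1^{|k|+1}\|h\|_{H^s_{U,B}}\qquad\text{and}\qquad h\circ\psi_\zeta=\sum_kh_{(k)}\zeta^k\quad\text{if }|\zeta|_\infty<1/B_1.
\]
\end{lemma}

\begin{proof}
Let $l\geq s$ be an integer and $k\neq0$. For $|j|\leq l$ we have $\|\p^j\chi^{|k|}\|_\infty\leq C|k|^l$ and $(k+j)!\leq k!\,(|k|+l)^l$. So the estimate follows from Leibniz' rule, even for the $H^l$-norm. The balls of some fixed radius around the finite points of $\supp\chi$ lie in $U$. By Sobolev's inequality, $h$ is therefore the sum of its Taylor series on smaller balls of a fixed radius around these points. This gives the expansion.
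\end{proof}

\subsection*{Existence}
With a view to the smoothing property, we solve the more general problem
\begin{equation}\label{EPq}
f'=\tau\Phi(f)+\nu\cdot\nabla f,\qquad f(0)=f_0+h,
\end{equation}
for parameters $q=(\tau,\nu,h)$ close to $q_0:=(1,0,0)$.

\begin{prop}\label{P:ex}
Let $U\subset\hR$ be open, $B\geq1$, and $f_0\in H^s_{U,B}$ with $\cR(f_0)>0$ outside $U$. Then there are $T>0$, an open set $U_0\subset\hR$, $B_0\geq1$, and a neighborhood $\cV$ of $q_0$ in $\R\times\R^N\times H^s_{U,B}$ such that for each $q\in\cV$ problem \eqref{EPq} has a solution $f^q\in{\rm C}([0,T],H^s)\cap{\rm C}^1([0,T],H^{s-1})$ with
\begin{equation}\label{adm}
\sup_{t\in[0,T]}|f^q(t)|_{U_0,B_0}<\infty\qquad\text{and}\qquad\cR(f^q(t))>0\quad\text{outside $U_0$ for all $t\in[0,T]$.}
\end{equation}
Moreover, the map $[q\mapsto f^q]:\cV\to{\rm C}([0,T],H^s)$ is real-analytic.
\end{prop}

\begin{proof}
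Choose $\theta_0$ as in Proposition~\ref{P:gen} for $f_0$, with $\supp\theta_0\subset U$. Choose $\chi\in\cD$ with $0\leq\chi\leq1$, $\supp\chi\subset U$, and $\chi=1$ on an open set $U_0\supset\supp\theta_0$. Then $\cR(f_0)>0$ outside $U_0$. For constants $\varrho_0>0$, $M\geq1$, and $T\leq1/M$, which will be fixed in this order, we set
\[
\varrho(t):=\varrho_0e^{-Mt}\qquad\text{and}\qquad\cN:=\eta\cdot\nabla_\eta.
\]
Our unknown is the power series $(f(t)-f(0))\circ\psi_{\varrho(t)\eta}$ in $\eta$. Its equation contains the term $M\cN$, which expresses the shrinking of $\varrho$ and acts as an additional dissipation.\medskip

\noindent{\bf Step 1: The linear problem.} By Proposition~\ref{P:gen},
\[
A:=\p\Phi(f_0)-|D|\theta_0\in\cH(H^s,H^{s-1};\kappa,\gamma)
\]
for some $\kappa$ and $\gamma$. Let $E_0:=\cW(H^{s-1})$, and let $E_1$ be the space of all $w\in\cW(H^s)$ with
\[
\|w\|_{E_1}:=\|w\|_{\cW(H^s)}+M\|\cN w\|_{E_0}<\infty.
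\]
The operator $A-M\cN$ acts on the coefficient $w_k$ as $A-M|k|$. For $\re z>0$, the modulus of $z+M|k|$ is at least $(|z|+M|k|)/2$. Hence $A-M\cN\in\cH(E_1,E_0;2\kappa,\gamma)$. Let $\bE_T$ be the Banach space of all $w\in\cC_T(E_1)\cap{\rm C}^1([0,T],E_0)$ with $w(0)=0$, normed by
\[
\|w\|_{\bE_T}:=\|w\|_{\cC_T(E_1)}+T^{1/2}\sup_t\|w'(t)\|_{E_0}.
\]
By \eqref{MR}, the operator $\cS:=\cS_{A-M\cN}:\cC_T(E_0)\to\bE_T$ has norm at most $C_0$, where $C_0$ \emph{does not depend on $M$ or $T$}. We set $\e:=1/(16C_0)$.

For fixed $M$ and a fixed Lipschitz continuous function $F:[0,1/M]\to E_0$ we have
\begin{equation}\label{small}
\|\cS F\|_{\bE_T}\to0\qquad\text{as }T\to0.
\end{equation}
Indeed, if $F$ is a constant in $E_1$, then $\cS F$ is Lipschitz continuous with values in $E_1$, and \eqref{small} is clear. The general case follows because $\|F-F(0)\|_{\cC_T(E_0)}\to0$ and $E_1$ is dense in $E_0$.\medskip

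\noindent{\bf Step 2: Pull-backs.} The cutoff $\theta_0$ need not be analytic, so we replace it by $\theta:=e^{\delta\Delta}\theta_0$. We choose $\delta>0$ so small that $A^\sharp:=\p\Phi(f_0)-|D|\theta$ belongs to $\cH(H^s,H^{s-1})$ and $\|A^\sharp-A\|_{\cL(H^s,H^{s-1})}\leq\e/2$. By the last claim of Lemma~\ref{L:symb}, the pull-back of $A^\sharp$ is
\[
A_\zeta g:=\big(A^\sharp(g\circ\psi_\zeta^{-1})\big)\circ\psi_\zeta=\p_g\cF(\zeta,f_0\circ\psi_\zeta)[g]+\frac2\Lambda\,\p_g\cF(\zeta,0)[(\theta\circ\psi_\zeta)g].
\]
Lemma~\ref{L:Taylor} applies to $f_0$ and to $\theta-\theta(\infty)$. Together with Proposition~\ref{P:an}, it shows that $[\zeta\mapsto A_\zeta]$ is analytic near $0$ with values in $\cL(H^s,H^{s-1})$. The pull-back of the right side of \eqref{EPq} is
\[
\cF_q(\zeta,g):=\tau\cF(\zeta,g)+\big((D\psi_\zeta)^{-1}\nu\big)\cdot\nabla g,
\]
and it is analytic in $(\tau,\nu,\zeta,g)$ near $(1,0,0,f_0)$. Now let
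\[
\bz(t):=\varrho(t)\eta\qquad\text{and}\qquad G_h(t):=\sum_k(f_0+h)_{(k)}\,\varrho(t)^{|k|}\eta^k.
\]
As $MT\leq1$, the $\cC_T$-norms of $\varrho$ and $1/\varrho$ are at most $2\varrho_0$ and $6/\varrho_0$, respectively. For small $\varrho_0$, Lemma~\ref{L:Taylor} gives $G_h(t)(\eta)=(f_0+h)\circ\psi_{\varrho(t)\eta}$ if $|\eta|_\infty<1$, and
\[
\|G_h-f_0\|_{\cC_T(\cW(H^s))}\leq C\big(\varrho_0+\|h\|_{H^s_{U,B}}\big),\qquad\|h\|_{H^s_{U,B}}\leq1.
\]
By the substitution principle there is $r>0$, independent of $M$ and $T$, with the following property. If $\varrho_0\leq r$, $\|q-q_0\|\leq r$, and $\|w\|_{\bE_T}\leq r$, then
\begin{equation}\label{pert}
\|A_\bz-A\|\leq\e\qquad\text{and}\qquad\|\p_g\cF_q(\bz,G_h+w)-\p\Phi(f_0)\|\leq\e
\end{equation}
in the norm of $\cC_T(\cW(\cL(H^s,H^{s-1})))$. We also require that $\cR(g)>0$ outside $U_0$ whenever $\|g-f_0\|_{H^s}\leq2r$. We now fix an arbitrary $\varrho_0\in(0,r]$.

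For such $q$ and $w$, let $\cK_q(w):=\wt w\in\bE_T$ be the solution of
\begin{equation}\label{iter}
\wt w'+M\cN\wt w-A_\bz\wt w=F_q(w):=\cF_q(\bz,G_h+w)-A_\bz w.
\end{equation}
By \eqref{pert} it exists and is unique. It is given by $\wt w=(1-\cS(A_\bz-A))^{-1}\cS F_q(w)$, where the inverse has norm at most $2$.\medskip

\noindent{\bf Step 3: Compatible series.} Let $\bE_T^c$ be the closed subspace of all $w\in\bE_T$ such that
\begin{equation}\label{comp}
w(t)(\eta)=w_0(t)\circ\psi_{\varrho(t)\eta},\qquad t\in[0,T],\quad\eta\in\R^N,\ |\eta|_\infty<1.
\end{equation}
We claim that $\wt w=\cK_q(w)\in\bE_T^c$ if $w\in\bE^c_T$. Indeed, with $f:=f_0+h+w_0$ we have
\[
F_q(w)(t)(\eta)=F(t)\circ\psi_{\varrho(t)\eta},\qquad\text{where}\quad F:=\tau\Phi(f)+\nu\cdot\nabla f-A^\sharp w_0.
\]
Fix $t_1\leq T$ and $\zeta\in\R^N$ with $|\zeta|_\infty<\varrho(t_1)$, and set $g(t):=\wt w(t)(\zeta/\varrho(t))$ for $t\leq t_1$. Since $\varrho'=-M\varrho$, equation \eqref{iter} gives $g'=A_\zeta g+F\circ\psi_\zeta$. So $\wt g:=g\circ\psi_\zeta^{-1}$ is the unique solution of $\wt g'=A^\sharp\wt g+F$ with $\wt g(0)=0$. It is therefore independent of $\zeta$, and it equals $\wt w_0$. This proves the claim.

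Compatibility allows us to bound the damping term by $\cN$. If $w\in\bE^c_T$, then \eqref{Taylor} gives
\begin{equation}\label{coeff}
w_k=\varrho^{|k|}\p^kw_0/k!\qquad\text{in }U_0.
\end{equation}
Hence $\nabla_x(\theta_0w)=\varrho^{-1}\theta_0\nabla_\eta w+w\nabla\theta_0$. We also have
\[
\sum_{j=1}^N\|\p_{\eta_j}w\|_{E_0}=\|\cN w\|_{E_0}\leq M^{-1}\|w\|_{E_1}\qquad\text{and}\qquad\|w\|_{\cC_T(E_0)}\leq2T^{1/2}\|w\|_{\bE_T}.
\]
Consequently there is a constant $C_1$, independent of $\varrho_0$, $M$, and $T$, such that
\begin{equation}\label{key}
\big\||D|\theta_0w\big\|_{\cC_T(E_0)}\leq C_1\Big(\frac1{M\varrho_0}+T^{1/2}\Big)\|w\|_{\bE_T},\qquad w\in\bE_T^c.
\end{equation}

\noindent{\bf Step 4: The fixed point.} We fix $M\geq1$ with $C_1\leq\e M\varrho_0$ and consider only times $T\leq1/M$ with $C_1T^{1/2}\leq\e$. We have
\[
\p F_q(w)=\big(\p_g\cF_q(\bz,G_h+w)-\p\Phi(f_0)\big)+(A-A_\bz)+|D|\theta_0.
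\]
By \eqref{pert} and \eqref{key}, this operator has norm at most $4\e$ on $\bE_T^c$. So $\cK_q$ has Lipschitz constant at most $8C_0\e=1/2$ on the closed ball of radius $r$ in $\bE_T^c$. By \eqref{small}, $\|\cK_{q_0}(0)\|_{\bE_T}<r/2$ for all sufficiently small $T$. We fix such a $T$. The same inequality then holds for $\cK_q$ if $q$ lies in a small neighborhood $\cV$ of $q_0$. Hence $\cK_q$ has a unique fixed point $w^q$ in the ball, and $w^q$ lies in its interior. By the implicit function theorem, $w^q$ depends analytically on $q$.

A fixed point is the same as a solution of
\begin{equation}\label{fixed}
w'+M\cN w=\cF_q(\bz,G_h+w).
\end{equation}
Setting $\eta=0$ in this equation shows that $f^q:=f_0+h+w^q_0$ solves \eqref{EPq}. The first property in \eqref{adm} follows from \eqref{coeff}, with $B_0:=\max\{B,1/\varrho(T)\}$. The second follows from $\|f^q(t)-f_0\|_{H^s}\leq2r$.
\end{proof}

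\subsection*{Uniqueness}

\begin{prop}\label{P:un}
Two admissible solutions on $[0,T_0)$ with the same initial value coincide.
\end{prop}

\begin{proof}
By continuity and time translation, it suffices to prove that they agree for a short time. Let $f_0$ be the common initial value. As $\{\cR(f_0)\leq0\}$ is compact, there are an open set $U$ containing it, $B\geq1$, and $T_1>0$ such that both solutions are bounded in $H^s_{U,B}$ on $[0,T_1]$. We carry out the proof of Proposition~\ref{P:ex} with $s$ replaced by $s'$, keeping $\beta=s-s'$. It shows that for every small $\varrho_0$, the corresponding $M$, and every sufficiently small $T$, equation \eqref{fixed} with $q=q_0$ has only one solution in the ball of radius $r$ in $\bE_T^c$.

Let $f$ be either of the two solutions. Lemma~\ref{L:Taylor} gives $\|f_{(k)}(t)\|_{H^s}\leq C^{|k|+1}$ on $[0,T_1]$. If $T_1$ is small, then by Proposition~\ref{P:an} the function
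\[
f'(t)\circ\psi_\zeta=\cF\Big(\zeta,\sum_kf_{(k)}(t)\zeta^k\Big)
\]
of $\zeta$ extends holomorphically to a fixed polydisc, and it is bounded there in $H^{s-1}$ uniformly in $t$. By \eqref{Taylor}, its Taylor coefficients are the distributions $\p_tf_{(k)}(t)$. Hence $\|\p_tf_{(k)}(t)\|_{H^{s-1}}\leq C^{|k|+1}$, and interpolation gives
\[
\|f_{(k)}(t_2)-f_{(k)}(t_1)\|_{H^{s'}}\leq C^{|k|+1}|t_2-t_1|^\beta,\qquad t_1,t_2\in[0,T_1].
\]
If $\varrho_0$ is small compared with $1/C$, then
\[
w(t):=\sum_k\big(f_{(k)}(t)-f_{(k)}(0)\big)\varrho(t)^{|k|}\eta^k
\]
is $\beta$-H\"older continuous with values in $E_1$ and satisfies \eqref{comp}. For small $t$ it also satisfies \eqref{fixed}, so it is continuously differentiable in $E_0$. Thus $w\in\bE_T^c$ and $\|w\|_{\bE_T}\leq C'(T^\beta+T^{1/2})$, with $C'$ independent of $T$. For small $T$, both solutions therefore yield the same $w$, and hence the same $f=f_0+w_0$.
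\end{proof}

\subsection*{Proof of Theorem~\ref{MT}}\,

\noindent{\bf Well-posedness.} By \eqref{hyp}, the compact set $\{\cR(f_0)\leq0\}$ is disjoint from $\Sigma(f_0)$. After shrinking the given set $U$ and enlarging $B$, we may therefore assume that $f_0\in H^s_{U,B}$. By \eqref{adm}, Proposition~\ref{P:ex} with $(\tau,\nu)=(1,0)$ provides admissible solutions that depend analytically on $h$. By Proposition~\ref{P:un}, all admissible solutions with a given initial value are restrictions of a single maximal one. This proves (i).\medskip

\noindent{\bf Analytic smoothing.} Let $f=f(\cdot;f_0)$ and $t_0\in(0,T^+)$. By admissibility and compactness, there are an open set $U'\supset\{\cR(f(t_0))\leq0\}$ and $B\geq1$ such that $|f(t)|_{U',B}$ is bounded for $t$ near $t_0$. Let $U\supset\{\cR(f(t_0))\leq0\}$ be open with $\overline U\subset U'$. By interpolation, $\p^kf(t)\to\p^kf(t_0)$ in $L_2(U)$ as $t\to t_0$, for each $k$. Hence $f(t)\to f(t_0)$ in $H^s_{U,2B}$.

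We apply Proposition~\ref{P:ex} to $f(t_0)\in H^s_{U,2B}$ and obtain $T$ and $\cV$. Choose $d\in(0,\min\{t_0,T/2\})$ so small that $(1,0,h)$ is an interior point of $\cV$, where $h:=f(t_0-d)-f(t_0)$. For $q=(\tau,\nu,h)$ with $(\tau,\nu)$ close to $(1,0)$, the function $(t,x)\mapsto f^q(t/\tau,x-t\nu/\tau)$ is a solution with initial value $f(t_0-d)$. It is admissible by \eqref{adm}. So Proposition~\ref{P:un} gives
\[
f^q(d)=f\big(t_0+(\tau-1)d,\ \cdot+d\nu\big).
\]
The left side is analytic in $(\tau,\nu)$. Thus $[(t,z)\mapsto f(t,\cdot+z)]$ is real-analytic near $(t_0,0)$ with values in $H^s$, which implies (ii).\medskip

\noindent{\bf Necessity.} Let $\cR(f_0)(x_*)<0$. We apply Proposition~\ref{P:loc} with $f_*=f_0$ to the restriction of the solution to a short interval. The estimate at $t=0$ shows that $x_*\notin\Sigma(f_0)$. This proves (iii).\qed

\section{Interfaces on which $\cR$ changes sign}\label{Sec:6}

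In this section $a_\mu\neq0$. We first observe that a thin vertical fin, placed across a horizontal flow, has a stable side and an unstable side. In particular, $\Lambda>0$ alone does not imply the Rayleigh--Taylor condition, a point left open in \cite{MP26}.

\begin{lemma}\label{L:fin}
There is $f\in{\rm C}_0^\infty(\R^N)$ such that $\cR(f)$ takes both signs.
\end{lemma}

\begin{proof}
We may assume $\Lambda=1$. Let $u$ solve \eqref{BVP} for some interface $0\neq g\in{\rm C}_0^\infty(\R^N)$. Suppose that $\p_1u^+\equiv0$. Then $u^+=0$ by decay and analyticity. So $u^-$ has finite energy and vanishing normal derivative, whence $u^-=0$ and $g=0$, a contradiction. Thus $\p_1u^+$ has no zero in some ball $\mathbb B\subset\Omega^+$. After a translation, the center of $\mathbb B$ lies on $\{x_1=0\}$.

Choose $0\leq g_1\in{\rm C}_0^\infty(\R^N)$ such that $\mathbb B$ lies below the graph of $g+g_1$. Choose $\vartheta\in{\rm C}_0^\infty(\R,[0,1])$ with $\vartheta(0)=1$, and set
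\[
f_\e(x):=g(x)+g_1(x)\vartheta(x_1/\e).
\]
Let $u_\e$, $\sigma_\e$, and $\Omega^\pm_\e$ correspond to $f_\e$. The fin $F_\e:=\Omega^+\setminus\Omega_\e^+$ has measure $O(\e)$. The functions $\pi:=u-\mathbf 1_{\Omega^-}y$ and $\pi_\e:=u_\e-\mathbf 1_{\Omega_\e^-}y$ are continuous on $\R^{N+1}$. The field
\[
\sigma_\e\nabla u_\e-\sigma\nabla u=\sigma_\e\nabla(\pi_\e-\pi)+\sigma_\e\mathbf 1_{F_\e}e_{N+1}+(\sigma_\e-\sigma)\nabla u
\]
is square integrable and divergence free, hence orthogonal to $\nabla(\pi_\e-\pi)$. The last two terms are bounded and supported in the fin. Therefore $\|\nabla(\pi_\e-\pi)\|_2=O(\e^{1/2})$, and
\[
Q_\e:=e_{N+1}+2a_\mu\sigma_\e\nabla u_\e\ \to\ Q:=e_{N+1}+2a_\mu\sigma\nabla u\qquad\text{in }L_2(\mathbb B).
\]
The fields $Q_\e$ and $Q$ are divergence free. By \eqref{Phi}, $Q_\e\cdot(-\nabla f_\e,1)=\cR(f_\e)$ on the graph of $f_\e$. Let $0\leq\phi\in{\rm C}_0^\infty(\mathbb B)$ be positive at the center of $\mathbb B$. Since $\mathbb B\cap\{x_1=0\}\subset\Omega_\e^-$, the divergence theorem gives, as $\e\to0$,
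\begin{align*}
\int_{\{\pm x_1>0\}}\cR(f_\e)(x)\,\phi(x,f_\e(x))\,{\rm d}x&=-\int_{\Omega_\e^+\cap\{\pm x_1>0\}}Q_\e\cdot\nabla\phi\\
&\to-\int_{\{\pm x_1>0\}}Q\cdot\nabla\phi=\pm2a_\mu\sigma^+\int_{\{x_1=0\}}\phi\,\p_1u^+.
\end{align*}
The two limits are nonzero and have opposite signs. So $\cR(f_\e)$ takes both signs for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By Lemma~\ref{L:fin} and the continuity of $\cR$, there is a band-limited function $g_1\in H^\infty$ for which $\cR(g_1)$ takes both signs. We have $\Sigma(g_1)=\emptyset$. To prove (i), we add to $g_1$ a sufficiently small function in $H^s\setminus\bigcup_{r>s}H^r$ whose support is a compact subset of $\{x\in\R^N:\cR(g_1)(x)>0\}$.

For (ii) we use the wave packets
\[
h_{a,l}(x):=e^{-l}\cos\big(l^2(x_1-a_1)\big)\,e^{-l^2|x-a|^2},\qquad a\in\R^N,\quad l\geq2\text{ even}.
\]
They satisfy $\Sigma(h_{a,l})=\emptyset$, they tend to zero in $H^\infty$ as $l\to\infty$, and
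\begin{equation}\label{packet}
|\p_1^lh_{a,l}(a)|\geq e^{-l}l^{2l}\geq(l/e)^l\,l!.
\end{equation}
The first inequality holds because the Taylor coefficients of the cosine and of the Gaussian alternate in the same way.

We construct functions $g_j\in H^\infty$ with $\Sigma(g_j)=\emptyset$ and nested line segments with end points $a^j,b^j\in\R^N$ such that $\cR(g_j)(a^j)<0<\cR(g_j)(b^j)$. For $j=1$ we take the function $g_1$ from above. Given $g_j$, we apply Proposition~\ref{P:loc} with $f_*=g_j$, $x_*=a^j$, and $L=j$. Together with Sobolev's inequality, it yields $\e_j,C_j>0$ with the following property. Each solution $f$ on $[0,1/j]$ with $\|f\|_{H^s}+\|f'\|_{H^{s-1}}\leq j$ and $\|f(0)-g_j\|_{H^s}\leq\e_j$ satisfies
\[
|\p_1^lf(0)(a^j)|\leq C_j^{l+1}l!\qquad\text{for all }l\in\N.
\]
Let $\cV_j$ be the open set of all $g\in H^\infty$ such that
\[
\|g-g_j\|_{H^s}<\e_j,\qquad\cR(g)(a^j)<0<\cR(g)(b^j),\qquad|\p_1^lg(a^j)|>C_j^{l+1}l!\ \text{ for some $l$.}
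\]
As $g_j$ is analytic, \eqref{packet} shows that $g_{j+1}:=g_j+h_{a^j,l_j}$ belongs to $\cV_j$ for every large even $l_j$. The function $\cR(g_{j+1})$ is real-analytic by Proposition~\ref{P:an} and translation invariance. So it is nonzero at some point of the middle third of the segment. This point replaces one of the end points and gives the next segment.

We let $l_j\geq j$ grow so fast that $g_j$ converges in $H^\infty$ to a function $f_0$ which lies in every $\cV_j$. The segments shrink to a point $x_*$, and $\cR(f_0)(x_*)=0$ by continuity. A solution with initial value $f_0$ would satisfy the above bounds on $[0,1/j]$ for large $j$, which contradicts $f_0\in\cV_j$. So there is no solution, and $\Sigma(f_0)\neq\emptyset$ by Theorem~\ref{MT}\,(i).

It remains to show that $\Sigma(f_0)\subset\{x_*\}$. Let $d>0$, $|x-x_*|\geq d$, and $z\in\R^N$ with $|z|+|z|^2\leq d^2/8$. For all $j$ with $|a^j-x_*|\leq d/2$ we have
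\[
|h_{a^j,l_j}(x+iz)|\leq e^{-l_j}\exp\big(l_j^2(|z|+|z|^2-|x-a^j|^2)\big)\leq e^{-j}e^{-|x-x_*|^2/8}.
\]
Cauchy's estimates now show that $|f_0|_{U,B}<\infty$ for $U=\{|x-x_*|>2d\}\cup\{\infty\}$ and some $B$. As $d$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{An elliptic isomorphism}\label{Sec:A}

\begin{proof}[Proof of Lemma~\ref{L:ell}]
Let $r:=s-1/2$, and write $|\cdot|_\alpha$ for the norm of $L_2(\R,H^\alpha)$. We split vectors as $w=(w',w_{N+1})$. Let $w$ be a gradient field and $J$ a divergence free field with $|w|_r+|J|_r<\infty$. Then $\p_yw'=\nabla_xw_{N+1}$ and $\p_yJ_{N+1}=-\dv_xJ'$ belong to $L_2(\R,H^{r-1})$. By the trace theorem, $w'$ and $J_{N+1}$ are continuous on $\R$ with values in $H^{s-1}$, they vanish at infinity, and
\begin{equation}\label{trace}
\sup_y\big(\|w'(y)\|_{H^{s-1}}+\|J_{N+1}(y)\|_{H^{s-1}}\big)\leq C(|w|_r+|J|_r).
\end{equation}
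If $F\in X^{N+1}$, this applies to $w=PF$ and $J=w-F$, because $P$ commutes with $\langle D\rangle^r$. As $w_{N+1}=J_{N+1}+F_{N+1}$, we obtain $P\in\cL(X^{N+1},Y)$.

We next show that $T_\sA$ is bounded from below. Let $w\in Y$ and $F:=T_\sA w$. Then $J:=\sA w-F$ is divergence free. Testing with $w$ gives $|w|_0\leq C|F|_0$. Let $\sA_\e$ be a mollification of $\sA$ in $x$. It has the same ellipticity bounds as $\sA$, and
\[
\delta_\e:=\|\sA-\sA_\e\|_\infty+|\sA-\sA_\e|_r\to0\qquad\text{as }\e\to0.
\]
The tame product estimate gives $|(\sA-\sA_\e)w|_r\leq C\delta_\e\|w\|_X$. The commutator of $\langle D\rangle^r$ and $\sA_\e(\cdot,y)$ maps $H^{r-1}$ to $L_2$, uniformly in $y$. Hence
\[
\big|\langle D\rangle^rJ-\sA_\e\langle D\rangle^rw\big|_0\leq|F|_r+C\delta_\e\|w\|_X+C_\e|w|_{r-1}.
\]
Since $\langle D\rangle^rJ$ is orthogonal to $\langle D\rangle^rw$, it follows that
\[
|w|_r+|J|_r\leq C\big(|F|_r+\delta_\e\|w\|_X\big)+C_\e|w|_{r-1},
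\]
with $C$ independent of $\e$. The last component of the identity $\sA w=J+F$ expresses $w_{N+1}$ through $w'$, $J_{N+1}$, and $F_{N+1}$, with coefficients in $\cM$. So \eqref{trace} yields
\[
\|w\|_X\leq C\big(\|F\|_X+\delta_\e\|w\|_X\big)+C_\e|w|_{r-1}.
\]
We fix $\e$ small and interpolate $|w|_{r-1}$ between $|w|_0$ and $|w|_r$. This gives $\|w\|_X\leq C\|T_\sA w\|_X$.

The same bound holds along the segment joining $\sA$ to the identity matrix, for which $T_\sA$ is the identity on $Y$. The method of continuity shows that $T_\sA$ is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW26} H.~Abels, B.-V.~Matioc, and Ch.~Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\mathbb R)$}, arXiv:2612.15014 (2026).

\bibitem{Am95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems. Vol.~I}, Birkh\"auser, Boston, 1995.

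\bibitem{A04} D.~M.~Ambrose, \emph{Well-posedness of two-phase Hele-Shaw flow without surface tension}, European J. Appl. Math. 15 (2004), 597--607.

\bibitem{An90} S.~B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{CCFG13} \'A.~Castro, D.~C\'ordoba, C.~Fefferman, and F.~Gancedo, \emph{Breakdown of smoothness for the Muskat problem}, Arch. Ration. Mech. Anal. 208 (2013), 805--909.

\bibitem{CCFGL12} \'A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, and M.~L\'opez-Fern\'andez, \emph{Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves}, Ann. of Math. (2) 175 (2012), 909--948.

\bibitem{CCG11} A.~C\'ordoba, D.~C\'ordoba, and F.~Gancedo, \emph{Interface evolution: the Hele-Shaw and Muskat problems}, Ann. of Math. (2) 173 (2011), 477--542.

\bibitem{EPS03} J.~Escher, J.~Pr\"uss, and G.~Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, New York, 2003, 167--190.

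\bibitem{GGPS19} F.~Gancedo, E.~Garc\'ia-Ju\'arez, N.~Patel, and R.~M.~Strain, \emph{On the Muskat problem with viscosity jump: global in time results}, Adv. Math. 345 (2019), 552--597.

\bibitem{KVW20} I.~Kukavica, V.~Vicol, and F.~Wang, \emph{The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary}, Arch. Ration. Mech. Anal. 237 (2020), 779--827.

\bibitem{La05} D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005), 605--654.

\bibitem{L95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem{M18} B.-V.~Matioc, \emph{Viscous displacement in porous media: the Muskat problem in 2D}, Trans. Amer. Math. Soc. 370 (2018), 7511--7556.

\bibitem{MP26} B.-V.~Matioc and G.~Prokert, \emph{The $N$-dimensional gravity driven Muskat problem}, arXiv:2602.09786 (2026).

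\bibitem{Mu34} M.~Muskat, \emph{Two fluid systems in porous media. The encroachment of water into an oil sand}, Physics 5 (1934), 250--264.

\bibitem{N22} H.~Q.~Nguyen, \emph{Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$}, Adv. Math. 394 (2022), 108122.

\bibitem{NP20} H.~Q.~Nguyen and B.~Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020), 35--100.

\bibitem{Ni77} T.~Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom. 12 (1977), 629--633.

\bibitem{Sh22} J.~Shi, \emph{Regularity of solutions to the Muskat equation}, arXiv:2211.11006 (2022).

\bibitem{Sh23} J.~Shi, \emph{The regularity of the solutions to the Muskat equation: the degenerate regularity near the turnover points}, arXiv:2310.14531 (2023).

\bibitem{SCH04} M.~Siegel, R.~E.~Caflisch, and S.~Howison, \emph{Global existence, singular solutions, and ill-posedness for the Muskat problem}, Comm. Pure Appl. Math. 57 (2004), 1374--1411.

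\end{thebibliography}

\end{document}
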